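\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\large\bf Free Energy of Discrete $\beta$-Ensembles;\\[2mm]
Circular Sums and the Lobachevsky Function}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The term of order $N$ in the free energy of discrete $\beta$-ensembles is
computed. It is given by an integral of the Lobachevsky function of the
equilibrium density. This solves a problem of Borot, Gorin and Guionnet.
The formula is proved for any number of groups of particles on bounded
segments, with an error $O(N^{1-\delta})$. Neither analyticity nor
off-criticality is assumed.
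\end{abstract}

\vspace{5mm}
\noindent{\bf 1. Introduction}\qquad
A basic problem in the theory of log-gases is to find the large $N$ expansion of
the partition function. For the $\beta$-ensembles of random matrix theory, the
term of order $N^2$ in its logarithm is the energy of the equilibrium density
$\mu$. Dyson \cite{Dy} predicted that the term of order $N$ is, up to a constant,
$(\frac\beta2-1)\int\mu\log\mu$. This was proved for off-critical analytic
potentials \cite{Sh,BG}, and for a much wider class by Lebl\'e and Serfaty
\cite{LS}. The reason for the formula is scale invariance: gases of different
densities are dilations of each other.

Random partitions, Jack polynomials and random tilings lead to a lattice version,
the discrete $\beta$-ensembles of Borodin, Gorin and Guionnet \cite{BoGG}. Here
$\beta=2\theta$, and the density cannot exceed $1/\theta$. The leading term of the
free energy is again an equilibrium energy \cite{Jo,BoGG,DD}. Recently Borot,
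Gorin and Guionnet treated ensembles with several groups of particles by means of
the Nekrasov equations. In the off-critical case they proved that the free energy
has an expansion beyond the leading order \cite[Theorem 1.9]{BGG}. Its coefficient
of $N$, called ${\rm Rest}_1$ there, is constructed by interpolation towards
solvable models, and they left it as an open problem to find a conceptually simple
expression for it. Dyson's argument does not apply, since the lattice cannot be
dilated.

In this letter we find that expression. For one group of $N$ particles the result
reads
\[
\log Z_N=\theta N^2\log N+N^2\I[\mu]+N\log\frac{2\pi}{\Gamma(\theta)}
+N\,\frac{1-\theta}{\pi\theta}\int\Lambda\bigl(\pi\theta\mu(x)\bigr)dx
+O(N^{1-\delta}),
\]
where $\I$ is the energy functional and
\[
\Lambda(u)=-\int_0^u\log|2\sin t|\,dt
\]
is the Lobachevsky function. The general statement is Theorem 3.1. It allows any
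number of groups on bounded segments and the same interaction matrices as
\cite{BGG}. The potentials may have cusps and $x\log x$ singularities. Nothing is
assumed about the equilibrium measure, so it may be critical or have infinitely
many bands.

We do not use loop equations. A configuration is cut into blocks of almost
constant density, and each block is closed up into a circle. The sum over the
configurations on a circle is compared with the squared norm of the ground state
of the compactified Ruijsenaars--Schneider model, which was evaluated by van
Diejen and Vinet \cite{vDV}. Their evaluation is the only result that we quote,
apart from standard analysis. Several ideas in the comparison come from earlier
work. Our rods and holes are the edges of Kerov's anisotropic Young diagrams
\cite{Ke}, and the energy is written as a Sobolev norm of the height as in
\cite{VK}. Splitting off the equilibrium energy and gluing microscopic boxes is
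the strategy of \cite{SS,LS,AS} for continuous gases. The size of the blocks is
chosen by a form of the hole-filling trick \cite{Wi}.

The letter is arranged as follows. In Section 2, the free energy of a gas of
constant density is computed on a circle and carried over to an interval. In
Section 3, the expansion of the partition function is derived. Section 4 contains
some remarks.

\vspace{8mm}
\noindent{\bf 2. Rods and holes}\\
{\sl 2.1. Definition}\quad
In this section $\theta>0$ is fixed, and all constants depend only on $\theta$. Set
\[
\varphi_\theta(x)=\log\frac{\Gamma(x+1)\Gamma(x+\theta)}{\Gamma(x)\Gamma(x+1-\theta)} .
\]
By Stirling's formula, $\varphi_\theta(x)=2\theta\log x+O(x^{-2})$ as $x\to\infty$.
This holds for every real $\theta$. We abbreviate $\varphi_\theta$ as $\varphi$.

A {\it tiling of type} $(n,k)$ is a division of an interval of length
$L=\theta n+k$ into $n$ {\it rods} of length $\theta$ and $k$ {\it holes} of
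length $1$. Thus it is a word in two letters. A {\it rotation} is a cyclic shift
of the word, and the endpoints of the tiles are called {\it vertices}. For a
tiling $\tau$, let $\ell_1<\dots<\ell_n$ be the centres of the rods, and let
$\sigma$ be the function equal to $1/\theta$ on the rods and to $0$ elsewhere. Put
\[
U(\tau)=\sum_{i<j}\varphi(\ell_j-\ell_i)-\theta\iint\log|x-y|\,\sigma(x)\sigma(y)\,dx\,dy .
\]

\st{Lemma 2.1}{{\rm(i)} $|U(\tau)|\le Cn$.

{\rm(ii)} If $\tau$ is a concatenation of tilings $\tau_j$ with $n_j$ rods, then
$U(\tau)=\sum_jU(\tau_j)+O(\sum_j\log(2+n_j))$. In particular, a rotation changes
$U$ by $O(\log(2+n))$.

{\rm(iii)} If there are no holes between the rods, then
$U(\tau)=n\log\frac{2\pi}{\Gamma(\theta)}+O(\log(2+n))$.}

\pf We have $U(\tau)=-n\theta(\log\theta-\frac32)+\sum_{i<j}u(\ell_j-\ell_i)$, where
\begin{equation}
u(x)=\varphi(x)-\frac2\theta\int_0^\theta\!\!\int_0^\theta\log(x+a-b)\,da\,db=O(x^{-2}),
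\qquad x\ge\theta. \label{u}
\end{equation}
Since $\ell_j-\ell_i\ge\theta(j-i)$, this gives (i). It also gives (ii), because
the interaction of $\tau_j$ with all rods on its right is at most
$C\sum_{a=1}^{n_j}\sum_{b\ge0}(a+b)^{-2}$ in absolute value. In the case (iii),
telescoping gives
\[
\sum_{i<j}\varphi(\theta(j-i))=\sum_{j=1}^n\log\frac{\Gamma(\theta j)\,\Gamma(\theta(j-1)+1)}{\Gamma(\theta)} .
\]
By Stirling's formula the $j$-th term is
$\log\frac{2\pi}{\Gamma(\theta)}+\frac2\theta\int_{\theta(j-1)}^{\theta j}(y\log y-y)\,dy+O(1/j)$.
The integral terms add up to $\theta n^2(\log(\theta n)-\frac32)$, which is the
term subtracted in $U$. \fin

\noindent{\sl 2.2. Height functions}\quad
Write $\nabla_rf(x)=f(x+r)-f(x)$. For a function $f$ on an interval $J$, set
\[
e_J(f;r)=\int_{J\cap(J-r)}(\nabla_rf)^2dx,\qquad
E_J(f;R)=\int_0^Re_J(f;r)\frac{dr}{r^2},\qquad E_J(f)=E_J(f;\infty).
\]
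If $f$ is Lipschitz with compact support and $\hat f(\xi)=\int fe^{-i\xi x}dx$, then
\begin{equation}
E_\R(f)=-\iint\log|x-y|f'(x)f'(y)\,dx\,dy=\frac12\int|\xi||\hat f|^2d\xi
\le\pi\|f\|_2\|f'\|_2 . \label{line}
\end{equation}
A {\it bridge} on $B=[p,p']$ is a Lipschitz function $g$ with $g(p)=g(p')=0$.
Using its periodic extension, we define
\begin{gather*}
e^\circ(g;r)=\int_B(\nabla_rg)^2dx,\qquad
E^\circ(g)=\int_0^\infty e^\circ(g;r)\frac{dr}{r^2},\\
W(g)=\int_Bg(x)^2\Bigl(\frac1{x-p}+\frac1{p'-x}\Bigr)dx .
\end{gather*}
Expansion in a Fourier series shows that
\begin{equation}
E^\circ(g)=-\iint_{B^2}\log\Bigl|2\sin\frac{\pi(x-y)}{|B|}\Bigr|\,g'(x)g'(y)\,dx\,dy
\le|B|\int_B(g')^2 . \label{circ}
\end{equation}
The square roots of $E_J$ and $E^\circ$ are seminorms. The quantity $W$ bounds the
cost of changing the boundary conditions.

\st{Lemma 2.2}{{\rm(i)} For a bridge, $E_B(g)\le E^\circ(g)\le E_B(g)+2W(g)$.
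If $g_j$ are bridges on non-overlapping intervals, extended by zero, then
$E_\R(\sum_jg_j)\le\sum_j(E^\circ(g_j)+2W(g_j))$.

{\rm(ii)} Let $f$ be Lipschitz on $B$, and let $g$ be the bridge which differs
from $f$ by an affine function. Put $D=f(p')-f(p)$ and
\[
T=\int_B\Bigl(\frac{(f(x)-f(p))^2}{x-p}+\frac{(f(x)-f(p'))^2}{p'-x}\Bigr)dx .
\]
Then $D^2\le2T$ and $E^\circ(g)\le E_B(f)+CT$.}

\pf (i) The difference $E^\circ-E_B$ is the integral of $(g(y)-g(x))^2/(y-x)^2$
over $x\in B$, $y>p'$. Bound the numerator by $2g(x)^2+2g(y)^2$. The first term
gives $2\int_Bg^2/(p'-x)$. The second gives
$2\int_{p'}^\infty g(y)^2(\frac1{y-p'}-\frac1{y-p})dy$, which telescopes to
$2\int_Bg^2/(x-p)$. The second assertion follows from the same bound, applied to
the pairs $x,y$ which do not lie in a common interval.

(ii) Averaging $D^2\le2(f(x)-f(p))^2+2(f(x)-f(p'))^2$ over $B$, we get
$D^2\le2T$. Hence $W(g)\le2T+2D^2\le6T$. Expanding the square in $E_B(f)$ gives
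\[
E_B(f)=E_B(g)+\frac{2D}{|B|}\int_Bg(x)\log\frac{x-p}{p'-x}\,dx+\frac{D^2}2 .
\]
Since $\int_Bg^2\le|B|W(g)$, the middle term is $O(|D|W(g)^{1/2})=O(T)$. \fin

The next lemma provides vertices at which a tiling can be cut cheaply.

\st{Lemma 2.3}{Let $J$ be a tiled interval, let $f$ be Lipschitz on $J$ with
$|f'|\le1/\theta$, and let $b\ge2$. For a vertex $p$ put
\[
T_b(p)=\int_{y\in J,\ |y-p|\le b/2}\frac{(f(y)-f(p))^2}{|y-p|}\,dy .
\]
Then $\sum_pT_b(p)\le C|J|\log b+C\int_0^be_J(f;r)\,dr/r$.}

\pf The range $|y-p|\le2\max(1,\theta)$ contributes $O(1)$. For the other $y$, and
for $x$ in a tile adjacent to $p$, we have $|y-x|\le2|y-p|\le b$ and
$(f(y)-f(p))^2\le2(f(y)-f(x))^2+C$. Therefore
\[
T_b(p)\le C\log b+4\int_{y\in J,\ |y-x|\le b}\frac{(f(y)-f(x))^2}{|y-x|}\,dy .
\]
Average over $x$ in the tile and sum over $p$. \fin

We denote by $v_B$ the mean of a function $v$ on $B$. For non-overlapping
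intervals $B\subset J$ with lengths in $[cb,b]$, Jensen's inequality gives
\begin{equation}
\sum_B\int_B|v-v_B|^a\le\frac2c\,\sup_{0<r\le b}\int_{J\cap(J-r)}|\nabla_rv|^a,
\qquad a=1,2. \label{osc}
\end{equation}

\medskip
\noindent{\sl 2.3. Circular sums}\quad
A tiling $\tau$ of type $(n,k)$ defines a bridge $g_\tau$ by
$g_\tau'=\sigma-n/L$. We write $E^\circ(\tau)=E^\circ(g_\tau)$, which is invariant
under rotations. Let us introduce
\begin{gather}
Y(n,k)=\sum_\tau e^{\Psi(\tau)},\qquad \Psi(\tau)=U(\tau)-\theta E^\circ(\tau),\nonumber\\
F_\theta(\rho)=\rho\log\frac{2\pi}{\Gamma(\theta)}+\frac{1-\theta}{\pi\theta}\,\Lambda(\pi\theta\rho),
\qquad 0\le\rho\le\frac1\theta. \label{F}
\end{gather}
The function $F=F_\theta$ is H\"older continuous with exponent $\frac12$, because
$\Lambda'\in L^2(0,\pi)$.

\st{Proposition 2.1}{For all integers $n,k\ge0$ with $L=\theta n+k>0$,
\[
\log Y(n,k)=L\,F(n/L)+O(\log(2+L)).
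\]}

\pf The case $n=0$ is trivial, and the case $k=0$ is Lemma 2.1 (iii), since
$\Lambda(\pi)=0$. Let $n,k\ge1$ and $S(x)=2\sin(\pi x/L)$. For a tiling which
begins with a rod, let $m_{ij}$ be the number of holes between the rods $i<j$.
Thus $\ell_j-\ell_i=\theta(j-i)+m_{ij}$, and the $n-1$ numbers $m_{i,i+1}$ run
over the non-negative integers with sum at most $k$. Put
\[
\Delta(\tau)=\prod_{i<j}\Biggl(\frac{S(\ell_j-\ell_i)}{S(\theta(j-i))}
\prod_{p=0}^{m_{ij}-1}\frac{S(\theta(j-i)+\theta+p)}{S(\theta(j-i)+1-\theta+p)}\Biggr).
\]
The ground state normalization of van Diejen and Vinet \cite{vDV}, a terminating
form of the Aomoto--Ito--Macdonald sum, states that for every $\theta>0$
\begin{equation}
\sum_{\tau\ \text{begins with a rod}}\Delta(\tau)
=n\prod_{i=1}^{n-1}\prod_{j=1}^{k-1}S(\theta i+j). \label{vdv}
\end{equation}
Let $\tau_0$ be the tiling in which all rods come first. We claim that
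\begin{equation}
\log\Delta(\tau)=\Psi(\tau)-\Psi(\tau_0)+O(\log L). \label{DP}
\end{equation}

Write $S(x)=2\pi L^{-2}x(L-x)e^{G(x/L)}$, where
$G(t)=\log\frac{\sin\pi t}{\pi t(1-t)}$ is smooth on $[0,1]$. Consider the factor
of $\Delta$ for one pair, with $x=\ell_j-\ell_i$ and $x_0=\theta(j-i)$. We have
\[
\varphi(y+1)-\varphi(y)=\log\frac{(y+1)(y+\theta)}{y(y+1-\theta)} .
\]
Hence the two linear factors of $S$ contribute $\varphi(x)-\varphi(x_0)$ and
$\varphi(L-x)-\varphi(L-x_0)$ to its logarithm. Taylor expansion at $y+\frac12$
gives
\[
G\Bigl(\frac{y+\theta}L\Bigr)-G\Bigl(\frac{y+1-\theta}L\Bigr)
=(2\theta-1)\Bigl(G\Bigl(\frac{y+1}L\Bigr)-G\Bigl(\frac yL\Bigr)\Bigr)+O(L^{-3}),
\]
so $e^G$ contributes $2\theta(G(x/L)-G(x_0/L))+O(L^{-2})$. With
$\Phi(x)=\varphi(x)+\varphi(L-x)+2\theta G(x/L)$, we obtain
\[
\log\Delta(\tau)=\sum_{i<j}\bigl(\Phi(\ell_j-\ell_i)-\Phi(\theta(j-i))\bigr)+O(1).
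\]
On the other hand $\int_0^L\log S=0$, so $g_\tau'$ may be replaced by $\sigma$ in
the double integral of (\ref{circ}). Thus
\[
\Psi(\tau)=\sum_{i<j}\varphi(\ell_j-\ell_i)
+\theta\iint\log\frac{S(|x-y|)}{|x-y|}\,\sigma(x)\sigma(y)\,dx\,dy .
\]
The constant $2\pi L^{-2}$, and the points $x,y$ lying in the same rod, give terms
independent of $\tau$. Apart from these, a pair of rods at distance $x$
contributes $\varphi(L-x)-u(L-x)+2\theta G(x/L)+O(L^{-2})$ to the last term. Since
$L-(\ell_j-\ell_i)\ge\theta(n-j+i)$, the terms with $u$ add up to $O(\log L)$ by
(\ref{u}). This proves (\ref{DP}).

Every tiling has a rotation which begins with a rod. Hence (\ref{vdv}), (\ref{DP})
and Lemma 2.1 (ii) give
\begin{equation}
\log Y(n,k)=U(\tau_0)-\theta E^\circ(\tau_0)
+\sum_{i=1}^{n-1}\sum_{j=1}^{k-1}\log S(\theta i+j)+O(\log L). \label{Y}
\end{equation}
Using $\int_0^L\log S=0$ again, we write the integral over two rods as an integral
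over a rod and a hole:
\[
\theta E^\circ(\tau_0)=\int_0^n\!\!\int_0^k\log S(\theta a+b)\,db\,da .
\]
The integrand is singular only at the corners $(0,0)$ and $(n,k)$. At distance $d$
from them its second derivatives are $O(d^{-2})$. The unit cells at these corners
contribute $O(\log L)$, and the trapezoidal rule on all other unit cells has a
total error $O(\log L)$. In this rule the four sides have weight $\frac12$, and
opposite sides give the same value because $S(L-x)=S(x)$. Replacing the sums along
the sides by integrals, we find that the double sum in (\ref{Y}) equals
\[
\theta E^\circ(\tau_0)-\int_0^n\log S(\theta a)\,da-\int_0^k\log S(b)\,db+O(\log L).
\]
With their signs, the two integrals are $\frac L{\pi\theta}\Lambda(\pi\theta n/L)$
and $\frac L\pi\Lambda(\pi k/L)=-\frac L\pi\Lambda(\pi\theta n/L)$. Lemma 2.1
(iii) completes the proof. \fin

\noindent{\sl 2.4. Cutting into blocks}\quad
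Cutting at a scale $b$ has a cost, while the energy at larger scales is discarded.
For a suitable $b$ the discarded energy pays for almost all of the cost.

\st{Lemma 2.4}{For each $C_0\ge1$ there are $C,\gamma_0>0$ with the following
property. For every $R\ge1$ and every finite positive measure $\omega$ on $(0,R]$
there is $b=2^{-i}R\in[\sqrt R,R]$, $i\in\mathbb Z$, such that
\[
\int_{(0,b]}\Bigl(1+C_0\frac rb\Bigr)\omega(dr)\le(1+CR^{-\gamma_0})\,\omega((0,R]).
\]}

\pf Let $b_i=2^{-i}R$, $\omega_l=\omega((b_{l+1},b_l])$ and
$t_i=\sum_{l<i}\omega_l$. Put $X_i=\int_{(0,b_i]}(r/b_i)\,\omega(dr)$, so that
$X_i\le\sum_{l\ge i}2^{i-l}\omega_l$. Let $P=\lfloor\frac12\log_2R\rfloor$, and
define $\kappa\in[\frac34,1)$ by $\kappa/(1-\kappa)=3C_0$. Summing geometric
series, we get
\[
\sum_{i=0}^P\kappa^iX_i\le3\sum_{l\ge0}\kappa^l\omega_l,\qquad
\sum_{i=0}^P\kappa^it_i\ge3C_0\sum_{l\ge0}(\kappa^l-\kappa^P)\,\omega_l .
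\]
Hence $C_0X_i-t_i\le3C_0\kappa^P\omega((0,R])$ for some $i\le P$. This is the
assertion, with $\gamma_0=\frac12\log_2(1/\kappa)$. \fin

\st{Proposition 2.2}{There is $\gamma=\gamma(\theta)\in(0,\frac18]$ with the
following property. Let $J$ have length $L=\theta n+k$ and let $1\le R\le\sqrt L$.
Suppose that $\rho:J\to[0,1/\theta]$ satisfies $e_J(\rho;r)\le LR^{-2}$ for
$0<r\le R$. For a tiling $\tau$ of $J$ of type $(n,k)$, let $f_\tau$ be a
primitive of $\sigma-\rho$. Then
\[
\sum_\tau\exp\bigl(U(\tau)-\theta E_J(f_\tau;R)\bigr)
\le\exp\Bigl(\int_JF(\rho(x))\,dx+CLR^{-\gamma}\Bigr).
\]}

\pf There are at most $e^{CL}$ tilings, $|U|\le CL$, and $F$ is bounded. So we may
assume that $R$ is large. For the same reason we may restrict the sum to tilings
with $E_J(f_\tau;R)\le C_1L$, where $C_1$ is a large constant. Fix such a $\tau$
and write $f=f_\tau$.

For $b\in[\sqrt R,R]$ put $m=\lfloor b/(2\max(1,\theta))\rfloor$. Cut $\tau$ at
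every $m$-th vertex. We get blocks $B_j$ of $m$ tiles, with lengths in $[cb,b/2]$,
and two end pieces with fewer than $m$ tiles. By Lemma 2.3, one of the $m$ possible
offsets gives cut points $p_j$ with
\begin{equation}
\sum_jT_b(p_j)\le CL\frac{\log b}b+C\int_0^b\frac rb\,e_J(f;r)\frac{dr}{r^2}\le CL .
\label{cut}
\end{equation}
Let $\tilde g_j$ and $D_j$ be the bridge and the increment of $f$ on $B_j$, as in
Lemma 2.2 (ii). That lemma and (\ref{cut}) give, for some $C_0=C_0(\theta)\ge1$,
\[
\sum_jE^\circ(\tilde g_j)\le\int_0^b\Bigl(1+C_0\frac rb\Bigr)e_J(f;r)\frac{dr}{r^2}
+CL\frac{\log b}b .
\]
Choose $b$ by Lemma 2.4, and set $\gamma=\min(\gamma_0,\frac18)$. The right side
is then at most $E_J(f;R)+CLR^{-\gamma}$.

Let $\tau_j$ be the tiling of $B_j$, of type $(n_j,k_j)$. The bridge
$g_{\tau_j}-\tilde g_j$ has derivative $\rho-\rho_{B_j}$. By (\ref{circ}) and
(\ref{osc}), $\sum_jE^\circ(g_{\tau_j}-\tilde g_j)\le CL/R$. The triangle
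inequality now gives $\sum_jE^\circ(\tau_j)\le E_J(f;R)+CLR^{-\gamma}$. Note that
the end pieces have length at most $R\le L/R$. By Lemma 2.1 we obtain
\begin{equation}
U(\tau)-\theta E_J(f;R)\le\sum_j\Psi(\tau_j)+CLR^{-\gamma}. \label{up1}
\end{equation}
Next, $n_j/|B_j|=\rho_{B_j}+D_j/|B_j|$, and $\sum_jD_j^2\le CL$ by (\ref{cut}).
Together with (\ref{osc}) this gives
$\sum_j\int_{B_j}(n_j/|B_j|-\rho)^2\le CLR^{-1/2}$. Since $F$ is H\"older
continuous,
\begin{equation}
\sum_j|B_j|\,F(n_j/|B_j|)\le\int_JF(\rho)+CLR^{-1/8}. \label{up2}
\end{equation}

Now classify the tilings by $b$, the offset, the two end pieces and the numbers
$n_j$. There are at most $\exp(CLR^{-1/2}\log R)$ classes. By (\ref{up1}), the sum
over one class is at most $e^{CLR^{-\gamma}}\prod_jY(n_j,k_j)$. Proposition 2.1
and (\ref{up2}) finish the proof. \fin

This upper bound shows that large scales carry little energy on the circle. As a
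result, we obtain the blocks needed for a lower bound.

\st{Proposition 2.3}{For $L=\theta n+k\ge2$ there is a set $\mathcal G(n,k)$ of
tilings of type $(n,k)$, all satisfying $E^\circ(\tau)\le CL$ and
$W(g_\tau)\le CL^{1-\gamma/2}$, such that
\[
\sum_{\tau\in\mathcal G(n,k)}e^{\Psi(\tau)}\ge\exp\bigl(LF(n/L)-C\log L\bigr).
\]}

\pf Put $R=\sqrt L$ and $E^>(\tau)=\int_R^\infty e^\circ(g_\tau;r)\,dr/r^2$. Then
$E^\circ(\tau)\ge E_J(g_\tau;R)+E^>(\tau)$. Apply Proposition 2.2 with
$\rho=n/L$, and compare with Proposition 2.1. If $C_1$ is large, the tilings with
$E^>(\tau)>C_1L^{1-\gamma/2}$ contribute at most $\frac14Y(n,k)$ to $Y(n,k)$. By
counting, the same is true of the tilings with $E^\circ(\tau)>C_1L$.

Let $\tau$ be one of the remaining tilings. Apply Lemma 2.3 with $b=2L$ to three
periods of $g_\tau$. For a vertex $p$ of the middle period, $T_b(p)$ is exactly
$W(g_{\tau'})$, where $\tau'$ is the rotation of $\tau$ starting at $p$. There are
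at least $cL$ such vertices, so some rotation satisfies
\[
W(g_{\tau'})\le C\log L+\frac CL\bigl(R\,E^\circ(\tau)+2L\,E^>(\tau)\bigr)\le CL^{1-\gamma/2}.
\]
Let $\mathcal G(n,k)$ consist of these $\tau'$. Each of them comes from at most
$n+k$ tilings $\tau$, and $\Psi(\tau')=\Psi(\tau)+O(\log L)$. \fin

\vspace{6mm}
\noindent{\bf 3. Partition functions}\\
{\sl 3.1. Definition}\quad
Fix a real symmetric positive semi-definite matrix
$\Theta=(\theta_{hh'})_{h,h'=1}^H$ with $\theta_h:=\theta_{hh}>0$. For each $h$,
let $N_h,K_h\ge0$ be integers and let $J_h$ be an interval of length
$\theta_hN_h+K_h$. A configuration is a tiling $\tau_h$ of each $J_h$ by $N_h$
rods of length $\theta_h$ and $K_h$ holes. The particles $\ell_1<\ell_2<\cdots$
are the centres of all the rods, and $h(i)$ is the group of $\ell_i$. In other
words, if $J_h=[a_h-\frac{\theta_h}2,b_h+\frac{\theta_h}2]$, then within the group
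$h$ the numbers $\ell_{\rm first}-a_h$, $\ell_{i+1}-\ell_i-\theta_h$ and
$b_h-\ell_{\rm last}$ are non-negative integers. Following \cite{BoGG,BGG}, set
\begin{equation}
Z_N=\sum_{\ell}\ \prod_{i<j}
\frac{\Gamma(\ell_j-\ell_i+1)\,\Gamma(\ell_j-\ell_i+\theta_{h(i)h(j)})}
{\Gamma(\ell_j-\ell_i)\,\Gamma(\ell_j-\ell_i+1-\theta_{h(i)h(j)})}
\ \prod_ie^{-NV_{h(i)}(\ell_i/N)} . \label{Z}
\end{equation}
Here $N$ is a large parameter. The data $N_h,K_h,J_h,V_h$ may depend on $N$,
subject to the following conditions with fixed $A\ge1$ and $0<s\le\frac12$.

\begin{itemize}
\item[(I)] The intervals $I_h=J_h/N$ lie in $[-A,A]$. Their lengths and mutual
distances are at least $1/A$.
\item[(II)] $V_h$ is absolutely continuous on $\R$, with $\|V_h'\|_1\le A$ and
$\|\nabla_\varepsilon V_h'\|_1\le A\varepsilon^s$ for all $\varepsilon>0$.
\end{itemize}

A potential given on $I_h$ may be extended by constants. Then (II) allows finite
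linear combinations of $C^{1,s}$ functions, $|x-c|^s$ and $(x-c)\log|x-c|$. The
last type covers weights built from gamma functions, normalized by powers of $N$,
since the errors in Stirling's formula add up to $O(\log N)$ over a configuration.
From now on constants depend only on $\Theta$, $A$ and $s$, and $N$ is larger than
such a constant.

Call a family of densities $\nu=(\nu_h)$ {\it admissible} if $\nu_h$ vanishes
outside $I_h$, $0\le\nu_h\le1/\theta_h$ and $\int\nu_h=N_h/N$. The functional
\[
\I[\nu]=\sum_{h,h'}\theta_{hh'}\iint\log|x-y|\,\nu_h(x)\nu_{h'}(y)\,dx\,dy-\sum_h\int V_h\nu_h
\]
is weakly continuous on this weakly compact convex subset of $L^2$. Let $\mu$ be a
maximizer, and put
\[
\zeta_h(x)=V_h(x)-2\sum_{h'}\theta_{hh'}\int\log|x-y|\,\mu_{h'}(y)\,dy-c_h .
\]
By the first variation, $\mu_h$ minimizes $\int\zeta_h\nu_h$ among admissible
densities. Hence the constants $c_h$ can be chosen so that, almost everywhere on
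$I_h$,
\begin{equation}
\mu_h=0\ \text{ where }\zeta_h>0,\qquad \mu_h=1/\theta_h\ \text{ where }\zeta_h<0 .
\label{EL}
\end{equation}

For an admissible $\nu$, the function
$f_h(x)=\int_{-\infty}^x(\nu_h-\mu_h)(y/N)\,dy$ is supported in $J_h$. By
(\ref{line}) we have $N^2\I[\nu]=N^2\I[\mu]-Q_1-Q_2$, where
\[
Q_1=N^2\sum_h\int\zeta_h(\nu_h-\mu_h),\qquad
Q_2=\int_0^\infty\!\!\int_\R\sum_{h,h'}\theta_{hh'}\nabla_rf_h\,\nabla_rf_{h'}\,dx\,\frac{dr}{r^2}.
\]
The integrand of $Q_2$ is non-negative, and its terms with $h\ne h'$ vanish for
$r<N/A$. Therefore
\begin{equation}
Q_1\ge0,\qquad Q_2\ge\sum_h\theta_hE_{J_h}(f_h;R)\quad\text{for }R<N/A. \label{Q}
\end{equation}
In particular the maximizer $\mu$ is unique. It is the {\it equilibrium density}.

\medskip
\noindent{\sl 3.2. The equilibrium density}\quad
The following two estimates take the place of off-criticality. In their proofs we
drop the index $h$.

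\st{Lemma 3.1}{For $0<\varepsilon\le1$,
$\|\nabla_\varepsilon\mu_h\|_2^2\le C\varepsilon^s$.}

\pf Since $\|\mu\|_2\le C$, we may assume $\varepsilon\le1/(4A)$. We have
$|\nabla_\varepsilon V(x)|=|\int_x^\infty\nabla_\varepsilon V'|\le A\varepsilon^s$.
The logarithmic potentials in $\zeta$ have derivatives bounded in $L^2$, by the
boundedness of the Hilbert transform. Hence
$|\nabla_\varepsilon\zeta|\le C\varepsilon^s$.

By (\ref{EL}), $\nabla_\varepsilon\zeta\,\nabla_\varepsilon\mu\le0$ at almost
every $x$ with $x,x+\varepsilon\in I$. The other points where
$\nabla_\varepsilon\mu\ne0$ form a set of measure at most $2\varepsilon$. Thus
\[
\int_\R\nabla_\varepsilon\zeta\,\nabla_\varepsilon\mu\le C\varepsilon^{1+s}.
\]
Write $\zeta=\tilde V-2\theta\int\log|\cdot-y|\,\mu(y)\,dy$. The function
$\tilde V-V$ comes from the other groups, so its second derivative is bounded
within distance $1/(2A)$ of $I$. By (II),
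\[
\Bigl|\int\nabla_\varepsilon\tilde V\,\nabla_\varepsilon\mu\Bigr|
=\Bigl|\int\bigl(\tilde V(x+\varepsilon)-2\tilde V(x)+\tilde V(x-\varepsilon)\bigr)\mu(x)\,dx\Bigr|
\le C\varepsilon^{1+s}.
\]
Subtracting and using (\ref{line}), we get
$\int|e^{i\varepsilon\xi}-1|^2|\hat\mu(\xi)|^2|\xi|^{-1}d\xi\le C\varepsilon^{1+s}$.
In particular $\int_{1\le\varepsilon|\xi|\le2}|\hat\mu|^2\le C\varepsilon^s$. As
this holds for all small $\varepsilon$, summation over dyadic ranges of $\xi$
gives $\int\min(1,\varepsilon^2\xi^2)|\hat\mu|^2\le C\varepsilon^s$. \fin

\st{Lemma 3.2}{Let $\mathcal Z_\varepsilon$ be the set of points of $I_h$ within
distance $\varepsilon$ of a zero of $\zeta_h$. Then
$\int_{\mathcal Z_\varepsilon}|\zeta_h|\le C\varepsilon^{1+s/4}$ for
$0<\varepsilon\le A^{-2}$.}

\pf By (II), Lemma 3.1 and the boundedness of the Hilbert transform, we have
$\int|\zeta'|\le C$ and $\int|\nabla_r\zeta'|\le Cr^{s/2}$ on a fixed bounded
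neighbourhood of $I$. Divide $I$ into intervals $K$ of equal length
$\eta\in[\sqrt\varepsilon,2\sqrt\varepsilon]$. Let $K^*$ be the concentric
interval of length $3\eta$, let $c_K$ be the mean of $\zeta'$ on $K^*$, and put
$d_K=\int_{K^*}|\zeta'-c_K|$. The intervals $K^*$ form three non-overlapping
families. So $\sum_K|c_K|\le C/\eta$, and $\sum_Kd_K\le C\eta^{s/2}$ by
(\ref{osc}).

Two zeros $z,z'\in K^*$ of $\zeta$ satisfy $|c_K||z-z'|\le d_K$. Hence
$|c_K|\,|K\cap\mathcal Z_\varepsilon|\le d_K+2\varepsilon|c_K|$. For
$x\in K\cap\mathcal Z_\varepsilon$ we have
$|\zeta(x)|\le\varepsilon|c_K|+\int_{x-\varepsilon}^{x+\varepsilon}|\zeta'-c_K|$.
It follows that
$\int_{K\cap\mathcal Z_\varepsilon}|\zeta|\le3\varepsilon d_K+2\varepsilon^2|c_K|$.
Now sum over $K$. \fin

\noindent{\sl 3.3. The expansion}\quad
A configuration defines the admissible family $\nu_h(x)=\sigma_h(Nx)$, where
$\sigma_h$ is the function $\sigma$ of the tiling $\tau_h$. Through it, the
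configuration defines $f_h$, $Q_1$ and $Q_2$. Set
\[
M_N=\sum_{h,h'}\theta_{hh'}N_hN_{h'}\log N+N^2\I[\mu].
\]

\st{Lemma 3.3}{The logarithm of the summand in {\rm(\ref{Z})} equals
\[
M_N+\sum_hU(\tau_h)-Q_1-Q_2+O(N^{1-s}),
\]
where $U(\tau_h)$ is taken with the parameter $\theta_h$.}

\pf For two particles in different groups, we replace
$\varphi_{\theta_{hh'}}(\ell_j-\ell_i)$ by the mean of $2\theta_{hh'}\log|x-y|$
over the two rods. By (I) the error is $O(N^{-2})$ for each pair, and $O(1)$ in
total. Next, let $B$ be the rod with centre $\ell_i$, rescaled by $1/N$. The mean
of an affine function on $B$ is its value at the centre, so
$|V_h(\ell_i/N)-(V_h)_B|\le\int_B|V_h'-(V_h')_B|$. By (\ref{osc}) and (II), these
errors add up to $O(N^{-s})$. After both replacements the logarithm of the summand
is exactly $\sum_hU(\tau_h)+\sum\theta_{hh'}N_hN_{h'}\log N+N^2\I[\nu]$. \fin

We now arrive at the main result.

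\st{Theorem 3.1}{There is $\delta>0$, depending only on $s$ and
$\theta_1,\dots,\theta_H$, such that under {\rm(I)} and {\rm(II)}
\begin{align*}
\log Z_N={}&\sum_{h,h'}\theta_{hh'}N_hN_{h'}\log N+N^2\I[\mu]
+\sum_hN_h\log\frac{2\pi}{\Gamma(\theta_h)}\\
&+N\sum_h\frac{1-\theta_h}{\pi\theta_h}\int_{I_h}\Lambda\bigl(\pi\theta_h\mu_h(x)\bigr)dx
+O(N^{1-\delta}).
\end{align*}
The implied constant depends only on $\Theta$, $A$ and $s$.}

\pf Let $\gamma=\min_h\gamma(\theta_h)$, $R=N^{s/10}$ and $\rho_h(x)=\mu_h(x/N)$.
We show that
\[
\log Z_N=M_N+\sum_h\int_{J_h}F_{\theta_h}(\rho_h)+O(NR^{-\gamma/2}),
\]
which is the theorem with $\delta=s\gamma/20$. By Lemma 3.1,
\begin{equation}
\|\nabla_r\rho_h\|_2^2\le CN(R/N)^s\le|J_h|R^{-2},\qquad 0<r\le3R. \label{rho}
\end{equation}

{\it Upper bound.} Insert (\ref{Q}) in Lemma 3.3. The sum over configurations then
factorizes over the groups. By (\ref{rho}), Proposition 2.2 applies to each factor
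and gives the required bound.

{\it Lower bound.} We construct tilings of each $J_h$, dropping the index $h$.
Divide $J$ by equally spaced points $x_0<\dots<x_m$, including both endpoints,
with spacing in $[R,2R]$. The functions
\[
n(x)=\int_{x_0}^x\rho,\qquad k(x)=x-x_0-\theta n(x)
\]
are non-decreasing, and take integer values at $x_0$ and $x_m$. Put
$n_j=\lfloor n(x_j)\rfloor$, $k_j=\lfloor k(x_j)\rfloor$ and
$p_j=x_0+\theta n_j+k_j$. Then $0\le x_j-p_j\le1+\theta$. The blocks
$B_j=[p_{j-1},p_j]$ cover $J$ and have lengths in $[R/2,3R]$. Fill each $B_j$ with
any tiling
\[
\tau^{(j)}\in\mathcal G(n_j-n_{j-1},\,k_j-k_{j-1}).
\]
We estimate $Q_2$ and $Q_1$ uniformly in these choices.

Write $f=g+d$, where $g$ is the sum of the bridges of the $\tau^{(j)}$. Then
$d'=\tilde\rho-\rho$, where $\tilde\rho=(n_j-n_{j-1})/|B_j|$ on $B_j$. Also
$d(p_j)=n_j-n(p_j)=O(1)$, so $\tilde\rho-\rho_{B_j}=O(1/R)$ on $B_j$. From
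(\ref{osc}) and (\ref{rho}) we get
\begin{equation}
\|d'\|_2^2\le CNR^{-2},\qquad \|d\|_2^2\le CN+CR^2\|d'\|_2^2\le CN. \label{d}
\end{equation}
Hence $E_\R(d)\le CN/R$ by (\ref{line}). By Lemma 2.2 (i) and Proposition 2.3,
\[
E_\R(g)\le\sum_jE^\circ(\tau^{(j)})+CNR^{-\gamma/2}\le CN .
\]
The triangle inequality gives
$E_\R(f)\le\sum_jE^\circ(\tau^{(j)})+CNR^{-\gamma/2}$. This bounds the diagonal
terms $\theta_hE_\R(f_h)$ of $Q_2$. A term with $h\ne h'$ equals
$-\theta_{hh'}\iint f_h(x)f_{h'}(y)(x-y)^{-2}dx\,dy$. It is $O(R^2)$ by (I),
because $|f_h|\le CR$.

Suppose that $\zeta(\cdot/N)$ has no zero on $[p_{j-1},x_j]$, an interval which
contains both $B_j$ and $[x_{j-1},x_j]$. By (\ref{EL}), either $\rho=0$ or
$\rho=1/\theta$ almost everywhere on it. Accordingly $n_j=n_{j-1}$ or
$k_j=k_{j-1}$, and in both cases $\sigma=\rho$ on $B_j$. Such a block does not
contribute to $Q_1$. Every other block lies in $N\mathcal Z_\varepsilon$ with
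$\varepsilon=3R/N$. Lemma 3.2 gives
\[
Q_1\le CN^2(R/N)^{1+s/4}\le CN/R .
\]

By Lemma 3.3 and Lemma 2.1 (ii), the logarithm of the weight of our configuration
is therefore at least $M_N+\sum_{h}\sum_j\Psi(\tau_h^{(j)})-CNR^{-\gamma/2}$.
Summing over all choices with Proposition 2.3, we obtain
\[
\log Z_N\ge M_N+\sum_h\int_{J_h}F_{\theta_h}(\tilde\rho_h)-CNR^{-\gamma/2}.
\]
Finally, by (\ref{d}) and the H\"older continuity of $F_{\theta_h}$, replacing
$\tilde\rho_h$ by $\rho_h$ costs $O(NR^{-1/2})$. \fin

\vspace{6mm}
\noindent{\bf 4. Discussion}\qquad
We have shown that the coefficient of $N$ in the free energy is the local
functional $\sum_h\int F_{\theta_h}(\mu_h(x))\,dx$, with $F_\theta$ given by
(\ref{F}). The off-diagonal entries of $\Theta$ enter only through $\mu$. The
Lobachevsky term vanishes on voids, on saturated regions, and for groups with
$\theta_h=1$. At low density,
\[
F_\theta(\rho)=(\theta-1)\rho\log\rho
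+\rho\bigl(\theta\log2\pi-\log\Gamma(\theta)+(\theta-1)(\log\theta-1)\bigr)+O(\rho^3),
\]
so Dyson's entropy term is recovered when the lattice is fine compared with the
distance between particles.

Two conventions should be kept in mind when the result is compared with other
expansions. First, if each pair factor in (\ref{Z}) is divided by
$N^{2\theta_{h(i)h(j)}}$, the first term of Theorem 3.1 becomes
$\sum_h\theta_hN_h\log N$ and the others are unchanged.

Second, we posed the equilibrium problem on the intervals filled by the tiles.
Another choice of endpoints moves an explicit boundary term between the orders
$N^2$ and $N$. Assume $N_h\ge N/A$ and $K_h\ge1$, and move an endpoint $e$ of
$I_h$ outwards by $c/N$. Then $N^2\max\I$ increases by
\[
\frac{cN}{\theta_h}\max(-\zeta_h(e),0)+o(N).
\]
Indeed, this is an upper bound by (\ref{EL}) and $Q_2\ge0$. For the lower bound
when $\zeta_h(e)<0$, saturate the new piece and remove the same mass
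proportionally from $\mu_h$ on $\{-\eta\le\zeta_h\le0\}$. By (\ref{EL}) and the
H\"older continuity of $\zeta_h$, the mass of this set is bounded below in terms
of $\eta$. Hence $Q_2=O_\eta(\log N)$, the removal costs $O(\eta N)$ in $Q_1$, and
$\eta>0$ is arbitrary.

Since the error in Theorem 3.1 is uniform, variable filling fractions are also
covered. A sum over polynomially many choices of $(N_h)$ agrees with its largest
term up to a factor $N^{O(1)}$. An ensemble on unbounded segments reduces to ours
whenever all its particles lie in $[-AN,AN]$ with probability at least $\frac12$;
we have not studied such confinement here.

The exponent $\delta$ given by our proof is small, and the method says nothing
about the lower order terms, whose existence in the off-critical case is studied
in \cite{BGG}. It would be interesting to find equally explicit formulas for them.

\end{document}
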